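\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\title[Analyticity radius for the Euler equations in a half space]{Optimal Strain Bounds for the Radius of Analyticity of Solutions to the Three-Dimensional Euler Equations in a Half Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\supp}{supp}
\def\RR{\mathbb R}
\def\HH{\mathbb H}
\def\KK{\mathcal K}
\def\AAA{\mathcal A}
\def\DD{\mathcal D}
\def\eps{\varepsilon}

\subjclass[2020]{Primary: 76B03; Secondary: 35Q31.}

\begin{document}

\begin{abstract}
Kukavica and Vicol showed that the radius of analyticity $\tau(t)$ of a solution to the Euler equations in a half space is at least $C_0^{-1}(1+t)^{-1}\exp(-C\int_0^t\|\nabla u\|_{L^\infty})$, and asked whether the vorticity may replace the gradient. We prove that, up to a multiple of the vorticity integral, the exponent can be reduced to $(1+\eps)\int_0^t\lambda$, where $\lambda\le\|\nabla u\|_{L^\infty}$ is the largest rate of compression. In the non-analytic Gevrey classes we obtain $\tau(t)\ge\tau(0)\exp(-\int_0^t\lambda)$. In both estimates a coefficient less than one is impossible. We also answer the question in the negative, by constructing a global analytic solution of finite energy whose vorticity grows at most polynomially, while $\tau(t_n)\le\exp(-\exp(t_n^c))$ for a sequence $t_n\to\infty$.
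\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An ideal incompressible fluid filling $\Omega=\{x\in\RR^3:x_3>0\}$ has a velocity $u$ and a pressure $p$ which obey
\begin{align}
&\partial_tu+u\cdot\nabla u+\nabla p=0\ \text{ in }\Omega,\tag{E.1}\label{E1}\\
&\dv u=0\ \text{ in }\Omega,\tag{E.2}\label{E2}\\
&u_3=0\ \text{ on }\partial\Omega,\tag{E.3}\label{E3}\\
&u(0)=u_0.\tag{E.4}\label{E4}
\end{align}
Our data always satisfy \eqref{E2}--\eqref{E3} and belong to $H^\infty=\bigcap_kH^k(\Omega)$. There is then a unique solution in $C^1([0,T_*);H^\infty)$, where $T_*$ is the lifespan in any $H^k$ with $k>5/2$. Its Sobolev norms are controlled by the data and by $\int_0^t\|\omega\|_{L^\infty}$, where $\omega=\curl u$ (cf.~\cite{BKM,BoB,F,T}). This paper concerns the speed at which the radius of analyticity, or of Gevrey regularity, can decrease.

Persistence of analyticity goes back to Bardos, Benachour, and Zerner \cite{BB,BBZ}; see also \cite{AM,LO}. Kukavica and Vicol proved, first in the periodic setting \cite{KV1} and then in the half space \cite{KV2}, that the radius satisfies
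\begin{equation}\label{KV}
\tau(t)\ge\frac1{C_0(1+t)}\exp\Big(-C\int_0^t\|\nabla u\|_{L^\infty}\Big).
\end{equation}
Here $C$ is a large constant, and $C_0$ depends on norms of $u_0$. Another proof in the periodic case was given in \cite{CN}. Weaker bounds are known for bounded domains \cite{KV3} and for conormal analyticity \cite{IKS}. In the absence of a boundary, the radius measured in Lagrangian coordinates does not decrease for a short time \cite{CKV}. As far as we know, \eqref{KV} has remained the best published bound in the half space. In \cite[Remark~2]{KV2} it is asked whether such a bound holds with $\|\omega\|_{L^\infty}$ in place of $\|\nabla u\|_{L^\infty}$.

This question is related to the creation of small scales. Double exponential growth of $\nabla\omega$ was obtained by Kiselev and \v Sver\'ak in a disk \cite{KS}, by Do for axisymmetric flows in a ball \cite{Do}, and by Zlato\v s, with the optimal rate, in the half plane \cite{Z}. All three use an odd symmetry to maintain the hyperbolic flow of Bahouri and Chemin \cite{BC}. For recent results in the whole plane see \cite{CZ}. These works do not estimate the radius of analyticity, and a large gradient does not by itself force a small radius.

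We determine how much of the gradient in \eqref{KV} can be traded for vorticity. Consider the bound obtained from \eqref{KV} by replacing the exponent with
\[
-a\int_0^t\|\nabla u\|_{L^\infty}-C\int_0^t\|\omega\|_{L^\infty}.
\]
We show that it holds for every $a>1$ and fails for every $a<1$. Only the compressive part of the strain is needed in the first integral. In the non-analytic Gevrey classes the bound holds with $a=1$, $C=0$, and the prefactor $\tau(0)$. For $a=0$, which is the question of \cite{KV2}, the bound fails for a single analytic solution, whatever the constants.

The pressure estimates of \cite{KV2} cost a large multiple of $\|\nabla u\|_{L^\infty}$, so we work with the vorticity. We average its directional derivatives over the sphere of directions, which identifies the leading commutator exactly. The main point is that the velocity can then be recovered from the vorticity, up to the boundary, with no loss of radius. Our examples are axisymmetric and have finite energy, so no odd symmetry about a point of the wall is available. We use instead the shear of a layer of vorticity along the wall, which keeps a small vortex on one side of a chosen boundary particle.

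Section~\ref{sec:thm} contains the statements. In Section~\ref{sec:proof} the lower bounds are deduced from a commutator estimate and a velocity estimate, which are established in Sections~\ref{sec:comm} and~\ref{sec:vel}. The examples are built in Section~\ref{sec:ex} from three lemmas, whose proofs occupy Sections~\ref{sec:gen} and~\ref{sec:compr}.

\section{Main Theorems}\label{sec:thm}

Fix $s\ge1$; the analytic case is $s=1$. With $\partial_e=e\cdot\nabla$, let $X_\rho$ be the space with norm
\[
\|v\|_{X_\rho}=\sup_{m\ge0}\ \frac{\rho^m}{m!^s}\ \sup_{|e|=1}\|\partial_e^mv\|_{L^2(\Omega)}.
\]
A datum for which the norms entering the constant $C_0$ of \cite{KV2} are finite lies in some $X_\rho$. We use two radii,
\begin{align*}
\tau(t)&=\sup\{\rho:u(t)\in X_\rho\},\\
\tau_\infty(t)&=\sup\Big\{\rho:\ \sup_{\alpha}\rho^{|\alpha|}|\alpha|!^{-s}\|\partial^\alpha u(t)\|_{L^\infty}<\infty\Big\}.
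\end{align*}
The second is the uniform radius of \cite{KV2}. A symmetric multilinear form on Euclidean space attains its norm on the diagonal \cite{Ba}, so the Sobolev inequality gives $\tau\le\tau_\infty$. We bound $\tau$ from below and $\tau_\infty$ from above.

The matrix $\nabla u=(\partial_ju_i)$ is measured in the operator norm. The largest rate of compression is
\[
\lambda(t)=\sup_{x\in\Omega}\ \max_{|e|=1}\big(-e\cdot\partial_eu(x,t)\big),\qquad 0\le\lambda\le\|\nabla u\|_{L^\infty}.
\]

\begin{theorem}\label{thm:main}
Let $s\ge1$, $0<\eps\le1$, and $\|u_0\|_{X_\rho}\le M$. For all $t<T_*$, the solution of \eqref{E1}--\eqref{E4} satisfies
\begin{equation}\label{main}
\tau(t)\ge\frac1{C_0(1+t)^{\eps}}\exp\Big(-(1+\eps)\int_0^t\lambda-C\int_0^t\|\omega\|_{L^\infty}\Big),
\end{equation}
where $C=C(\eps,s)$ and $C_0=C_0(\eps,s,\rho,M)$.
\end{theorem}

\begin{remark}
Since $|\omega|\le2|\nabla u|$, the bound \eqref{main} contains \eqref{KV}. The factor $(1+t)^\eps$ can be dropped if $C_0$ may also depend on a positive lower bound for $\|\omega_0\|_{L^\infty}$. Indeed, following trajectories we get $\|\omega(t)\|_{L^\infty}\ge\|\omega_0\|_{L^\infty}\exp(-\int_0^t\lambda)$, and hence $1+t\|\omega_0\|_{L^\infty}\le\exp\int_0^t(\lambda+\|\omega\|_{L^\infty})$.
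\end{remark}

Outside the analytic class there is no loss at all.

\begin{theorem}\label{thm:gevrey}
Let $s>1$ and $\tau(0)>0$. For all $t<T_*$ we have
\[
\tau(t)\ge\tau(0)\exp\Big(-\int_0^t\lambda\Big).
\]
\end{theorem}

The coefficient one is optimal in both theorems. It cannot be lowered at the price of any power of $t$ and any locally bounded function of the vorticity integral.

\begin{theorem}\label{thm:sharp}
Let $s\ge1$, $0\le a<1$, and $N\ge1$. There are global solutions $u^n$ with $\|u_0^n\|_{X_1}\le1$, and times $t_n$, such that $\sup_n\int_0^{t_n}\|\omega^n\|_{L^\infty}<\infty$ and
\[
\tau^n_\infty(t_n)\,(1+t_n)^N\exp\Big(a\int_0^{t_n}\|\nabla u^n\|_{L^\infty}\Big)\longrightarrow0 .
\]
\end{theorem}

The last theorem answers the question of \cite{KV2} even when the constants may depend on the datum in an arbitrary way.

\begin{theorem}\label{thm:single}
Let $s\ge1$ and $c=10^{-4}$. There is $u_0\in X_1$ whose solution is global, satisfies $\|\omega(t)\|_{L^\infty}\le C(1+t)^{4/3}$ for all $t\ge0$, and has
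\[
\tau_\infty(t_n)\le\exp\big(-\exp(t_n^{c})\big)
\]
for a sequence $t_n\to\infty$. Such data form a residual subset of the Banach space $\AAA$ of axisymmetric fields without swirl defined in Section~\ref{sec:ex}.
\end{theorem}

\begin{remark}
We do not know whether for $s=1$ one may take $\eps=0$ in \eqref{main}, or omit the vorticity term. For $0<a<1$, Theorem~\ref{thm:sharp} rules out constants that depend on the norm of the datum, as they do in \eqref{KV} and \eqref{main}, but it does not provide a single solution.
\end{remark}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:gevrey}}\label{sec:proof}

Let $1/2\le\beta\le1$, $J=\operatorname{diag}(1,1,\beta)$, and $D_e=(Je)\cdot\nabla$. Define
\[
|v|_m^2=\frac1{4\pi}\int_{S^2}\|D_e^mv\|_{L^2(\Omega)}^2\,de .
\]
For fixed $m$ this is equivalent to $\|\nabla^mv\|_{L^2}^2$. With an absolute constant $C$, we have
\begin{align}
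&|v|_m\le\sup_{|e|=1}\|\partial_e^mv\|_{L^2}\le\beta^{-m}(m+1)|v|_m,\label{n1}\\
&|\nabla v|_m\le C|v|_{m+1},\label{n2}\\
&\sup_{|e|=1}\|D_e^mv\|_{L^\infty}\le C(m+1)|v|_m^{1/4}|v|_{m+2}^{3/4}.\label{n3}
\end{align}
To see this, recall that the polynomials of degree at most $m$ on $S^2$ form a rotation invariant space of dimension $(m+1)^2$. The maximum of such a polynomial, with values in a Hilbert space, is therefore at most $m+1$ times its quadratic mean. This gives \eqref{n1}. Next, $P=D_e^{m+1}v$ is homogeneous in $e$, with $\nabla_eP=(m+1)J\nabla D_e^mv$. The eigenvalues of $-\Delta_{S^2}$ on polynomials of degree at most $m+1$ do not exceed $(m+1)(m+2)$, and \eqref{n2} follows. These two facts and $\|f\|_{L^\infty}\le C\|f\|_{L^2}^{1/4}\|\nabla^2f\|_{L^2}^{3/4}$ give \eqref{n3}.

For a solution $u$ we write
\begin{gather*}
E_m=|\omega|_m,\qquad H_j=\sup_{|e|=1}\|D_e^{j-1}\nabla^2u\|_{L^\infty},\qquad w=\|\omega\|_{L^\infty},\\
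\lambda_\beta=\lambda+3(1-\beta)\|\nabla u\|_{L^\infty},\qquad L_m=\frac{m+1}{\sqrt{1+(m+1)(1-\beta^2)}} .
\end{gather*}
The next two lemmas are proven in Sections~\ref{sec:comm} and~\ref{sec:vel}. In them $C$ is absolute, and $C_m$ depends only on $m$.

\begin{lemma}\label{lem:comm}
For $m\ge2$ we have
\begin{align}
\dot E_m&\le\big((m+4)\lambda_\beta+CL_mw\big)E_m+Cm\sum_{1\le j\le m/2}\binom mjH_jE_{m-j},\label{c1}\\
\dot E_m&\le\big((m+4)\lambda_\beta+C_mw\big)E_m.\label{c2}
\end{align}
Moreover, for $1\le j\le m-2$ and any $N>0$,
\begin{equation}\label{c3}
H_j\le C_mN^j\big(w+N^{3/2-m}E_m\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:vel}
If $u\in H^\infty$ satisfies \eqref{E2}--\eqref{E3}, then $|u|_{m+1}\le CL_m|\curl u|_m$ for all $m\ge0$.
\end{lemma}

By \eqref{n1}, \eqref{n2}, and Lemma~\ref{lem:vel}, the fields $u$ and $\omega$ have the same radius. Using also \eqref{n3}, we get
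\begin{equation}\label{Hj}
H_j\le Cj^2E_j^{1/4}E_{j+2}^{3/4}.
\end{equation}
As in \cite{AM,CN}, we argue by induction on the number of derivatives. No approximation of the solution is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\beta=1$ and fix an integer $n$ with $\eps(n-3/2)\ge6$. Let $b(t)=(1+t)^{-2}$, $c_m=m!^s(m+1)^{-2s-4}$, and
\[
N(t)=N_0(1+t)^\eps\exp\int_0^t\big((1+\eps)\lambda+C_*(w+b)\big).
\]
We claim that, if $C_*=C_*(n,s)$ and $N_0=N_0(s,\rho,M)$ are large, then
\begin{equation}\label{claim}
E_m(t)\le\bar E_m(t):=c_m\,b(t)N(t)^{m-3/2}\qquad(m\ge n,\ t<T_*).
\end{equation}
This gives $\tau(t)\ge1/N(t)$, which is \eqref{main} because $\int_0^\infty b=1$.

Since $E_m(0)\le CM(m+1)!^s\rho^{-m-1}$, we can choose $N_0$ so that \eqref{claim} holds at $t=0$. By the choice of $n$,
\begin{equation}\label{barrier}
\frac{d}{dt}\bar E_m\ge\Big((m+4)\lambda+\frac{C_*}2m(w+b)\Big)\bar E_m\qquad(m\ge n).
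\end{equation}
For $n\le m\le2n$ the claim now follows from \eqref{c2}, provided $C_*$ is large.

Let $m>2n$, and assume \eqref{claim} for the orders $n,\dots,m-1$. In the rest of the proof $C$ depends only on $n$ and $s$. We have
\[
H_j\le C(w+b)\,j^{2s+2}c_jN^j\qquad(1\le j\le m/2).
\]
For $j\le n$ this is \eqref{c3} at order $2n$. For $j>n$ it follows from \eqref{Hj}, since $j+2<m$. Furthermore, $n\le m-j<m$ and $\binom mjc_jc_{m-j}\le Cj^{-2s-4}c_m$ whenever $1\le j\le m/2$. Thus \eqref{c1} yields
\[
\dot E_m\le\big((m+4)\lambda+Cmw\big)E_m+Cm(w+b)\bar E_m .
\]
If $C_*\ge4C$, then by \eqref{barrier} the function $\bar E_m$ is a supersolution of this linear inequality. This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gevrey}]
Fix $T<T_*$, $\beta<1$, $\rho<\tau(0)$, and $\eta>0$. Constants may now depend on these numbers, on $s$, and on the solution. Let $N(t)=\rho^{-1}\exp\int_0^t(\lambda_\beta+\eta)$, and set
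\[
a_m=\sup_{t\le T}\frac{E_m}{m!^sN^m},\qquad h_j=\sup_{t\le T}\frac{H_j}{j!^sN^j}.
\]
By \eqref{claim} and \eqref{n1}, the number $\ell=\limsup a_m^{1/m}$ is finite. By \eqref{Hj}, $\limsup h_j^{1/j}\le\ell$. Since $\beta<1$, we have $L_m=O(\sqrt m)$, so $4\lambda_\beta+CL_mw\le m\eta/2$ on $[0,T]$ for large $m$. For such $m$, \eqref{c1} shows that $x_m=E_m/(m!^sN^m)$ satisfies
\[
\dot x_m\le-\frac{m\eta}2x_m+Cm\sum_{1\le j\le m/2}\binom mj^{1-s}h_ja_{m-j}.
\]
The numbers $x_m(0)$ are bounded, and therefore
\begin{equation}\label{rec}
a_m\le C'+C'\sum_{1\le j\le m/2}\binom mj^{1-s}h_ja_{m-j}.
\end{equation}
Choose $\theta\in(0,1/2)$ with $C'\sum_{j\ge1}h_j\theta^{(s-1)j}\le1/2$. Note that $\binom mj\ge\theta^{-j}$ for $j\le\theta m$, and $\binom mj\ge2^{\theta m}$ for $\theta m<j\le m/2$.

Suppose that $\ell>1$, and pick $1<\ell_1<\ell<\ell_2$ with $2^{-\theta(s-1)}\ell_2<\ell_1$. The terms with $j>\theta m$ in \eqref{rec} add up to at most $Cm2^{-\theta(s-1)m}\ell_2^m\le C\ell_1^m$. Hence, for large $m$,
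\[
a_m\ell_1^{-m}\le C+\frac12\max_{i<m}a_i\ell_1^{-i}.
\]
Thus $a_m\ell_1^{-m}$ is bounded, which contradicts $\ell_1<\ell$. So $\ell\le1$, and \eqref{n1} gives $\tau(T)\ge\beta/N(T)$. It remains to let $\beta\to1$, $\eta\to0$, and $\rho\to\tau(0)$.
\end{proof}

\section{The commutator estimate}\label{sec:comm}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
Regard $P=D_e^m\omega$ as a function of $(x,e)\in\Omega\times\RR^3$, and let $B=J^{-1}(\nabla u)J$. This matrix is trace free, and $-e\cdot Be\le\lambda_\beta$ for $|e|=1$. We apply $D_e^m$ to $\partial_t\omega+u\cdot\nabla\omega=\omega\cdot\nabla u$. Since $mD_eu\cdot\nabla D_e^{m-1}\omega=Be\cdot\nabla_eP$, we obtain
\begin{equation}\label{Peq}
\partial_tP+u\cdot\nabla P+Be\cdot\nabla_eP=P\cdot\nabla u+\omega\cdot\nabla D_e^mu+\sum_{j=1}^{m-1}\mathcal C_j,
\end{equation}
where
\[
\mathcal C_j=\binom mjD_e^{m-j}\omega\cdot\nabla D_e^ju-\binom m{j+1}D_e^{j+1}u\cdot\nabla D_e^{m-j-1}\omega .
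\]
The function $|P|^2$ is homogeneous of degree $2m$ in $e$. The divergence theorem in the unit ball therefore gives
\[
\int_{S^2}Be\cdot\nabla_e|P|^2\,de=(2m+3)\int_{S^2}(e\cdot Be)|P|^2\,de .
\]
Multiply \eqref{Peq} by $P$ and integrate over $\Omega\times S^2$. The term $u\cdot\nabla P$ drops out by \eqref{E2}--\eqref{E3}. The strain is trace free, so its eigenvalues are at most $2\lambda$. The term $\omega\cdot\nabla D_e^mu$ is bounded by \eqref{n2} and Lemma~\ref{lem:vel}. We find
\begin{equation}\label{energy}
\dot E_m\le\Big(\big(m+\tfrac32\big)\lambda_\beta+2\lambda+CL_mw\Big)E_m+\sum_{j=1}^{m-1}\|\mathcal C_j\|_{L^2(\Omega\times S^2)}.
\end{equation}

Proof of \eqref{c1}: If $j\le m/2$, we estimate the factors containing $u$ in $L^\infty$. By \eqref{n2} and $\binom m{j+1}\le m\binom mj$, the norm of $\mathcal C_j$ is at most $Cm\binom mjH_jE_{m-j}$. If $j>m/2$, we estimate the factors containing $\omega$ in $L^\infty$. Now $\binom m{j+1}\le\binom mj$, and $|u|_{j+1}\le CmE_j$ by Lemma~\ref{lem:vel}. The norm is then at most $Cm\binom mjH_{m-j}E_j$. Summing in \eqref{energy} gives \eqref{c1}.

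Proof of \eqref{c2}: For $2\le p<\infty$ we have $\|\nabla^{j+1}u\|_{L^p}\le C_{j,p}\|\nabla^j\omega\|_{L^p}$. Indeed, reflection across the wall and the Calder\'on--Zygmund inequality control the tangential derivatives of $\nabla u$. The remaining derivatives are recovered one at a time from $\dv u=0$ and $\curl u=\omega$. By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{GN}
\|\nabla^{j+1}u\|_{L^{2m/j}}\le C_mw^{1-j/m}E_m^{j/m}\qquad(1\le j\le m).
\end{equation}
H\"older's inequality now bounds each $\mathcal C_j$ by $C_mwE_m$, and \eqref{c2} follows.

Proof of \eqref{c3}: By scaling we may assume $N=1$. Then \eqref{GN} bounds the $H^{m-1}$ norm of $\nabla^2u$ on every unit cube in $\Omega$ by $C_m(w+E_m)$. The Sobolev inequality completes the proof.
\end{proof}

\section{The velocity estimate}\label{sec:vel}

\begin{proof}[Proof of Lemma~\ref{lem:vel}]
Take the Fourier transform in $(x_1,x_2)$, and fix a nonzero frequency. After a rotation about the vertical axis it equals $(k,0)$ with $k>0$. Let $\|\cdot\|$ be the norm of $L^2(0,\infty)$ in the variable $x_3$. Writing $(e_1,e_3)=\varsigma(\cos\theta,\sin\theta)$, we have $D_e=\varsigma D_\theta$, where
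\[
D_\theta=ik\cos\theta+\beta\sin\theta\,\partial_3 .
\]
Under the uniform measure on $S^2$, the angle $\theta$ is uniform and independent of $\varsigma\in[0,1]$. Put $n=m+1$. Since $\varsigma^{2n}\le\varsigma^{2m}$ and $D_{\theta+\pi}=-D_\theta$, it suffices to prove
\begin{equation}\label{circle}
\int_{-\pi/2}^{\pi/2}\|D_\theta^n\hat u\|^2\,d\theta\le CL_m^2\int_{-\pi/2}^{\pi/2}\|D_\theta^m\hat\omega\|^2\,d\theta .
\end{equation}

Let $v\in H^1(0,\infty)$ be divergence free at this frequency, and let $\mathcal L=\partial_3+k$. Integration by parts gives
\begin{align*}
\|\curl v\|^2&=\|\partial_3v\|^2+k^2\|v\|^2+2k\operatorname{Im}\big(v_1(0)\overline{v_3(0)}\big),\\
\|\mathcal Lv\|^2&=\|\partial_3v\|^2+k^2\|v\|^2-k|v(0)|^2 .
\end{align*}
Thus $\|\mathcal Lv\|\le\|\curl v\|$, with no boundary condition, and $k\|v\|\le\|\curl v\|$ if $v_3(0)=0$. Consequently
\begin{equation}\label{two}
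\|\mathcal LD_\theta^m\hat u\|\le\|D_\theta^m\hat\omega\|,\qquad\|D_0^n\hat u\|\le\|D_0^m\hat\omega\| .
\end{equation}

Write $D_\theta=\zeta(\theta)+\beta\sin\theta\,\mathcal L$, with $\zeta(\theta)=k(i\cos\theta-\beta\sin\theta)$. Since $(\sin\theta/\zeta)'=ik/\zeta^2$, we have the identity
\[
\frac d{d\theta}\big(\zeta^{-n}D_\theta^n\hat u\big)=in\beta k\,\zeta^{-n-1}\mathcal LD_\theta^m\hat u .
\]
Here $|\zeta|^2=k^2(1-(1-\beta^2)\sin^2\theta)\ge\beta^2k^2$. For $0\le\theta'\le\theta\le\pi/2$ we have $\sin^2\theta-\sin^2\theta'\ge\sin^2(\theta-\theta')$, and so
\[
|\zeta(\theta)/\zeta(\theta')|\le\exp\big(-(1-\beta^2)(\theta-\theta')^2/5\big).
\]
Integrating the identity from $0$ to $\theta$ and using \eqref{two}, we obtain
\[
\|D_\theta^n\hat u\|\le\|D_0^m\hat\omega\|+n\int_0^\theta e^{-n(1-\beta^2)(\theta-\theta')^2/5}\|D_{\theta'}^m\hat\omega\|\,d\theta' .
\]
The same argument applies for $-\pi/2\le\theta\le0$. The kernel in the last term, including the factor $n$, has integral at most $CL_m$, so Young's inequality applies. For the first term, note that $D_\theta^m\hat\omega$ is a trigonometric polynomial of degree at most $m$. Its norm at $\theta=0$ is thus at most $\sqrt{2m+1}\le CL_m$ times its quadratic mean. This proves \eqref{circle}.
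\end{proof}

\section{Proofs of Theorem~\ref{thm:sharp} and Theorem~\ref{thm:single}}\label{sec:ex}

Balls and disks are understood to be intersected with the closed half space or half plane.

\subsection{Axisymmetric flows}
Let $r=(x_1^2+x_2^2)^{1/2}$. An axisymmetric flow without swirl has $\omega=q\,(-x_2,x_1,0)$. The scalar $q$ is transported, and $|q|\le C|\nabla\omega|$, $|\nabla q|\le C|\nabla^2\omega|$.

Reflection and the interior estimate for the div--curl system give
\[
|u(x)|\le C\rho^{-3/2}\|u\|_{L^2(B_\rho(x))}+C\rho\|\omega\|_{L^\infty(B_\rho(x))}.
\]
If $\rho\le r$, the ball has at least $r/(C\rho)$ disjoint rotated copies, so
\begin{equation}\label{sup}
|u(x)|\le C\rho^{-1}r^{-1/2}\|u_0\|_{L^2}+C\rho\|\omega\|_{L^\infty(B_\rho(x))}.
\end{equation}
Taking $\rho=\min\{1,r^{-3/4}\}$, we get $|u|\le C(1+r)^{1/4}$. Hence, with $r(t)$ the radius of any particle,
\begin{equation}\label{43}
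\big|(1+r(t))^{3/4}-(1+r(0))^{3/4}\big|\le Ct,\qquad\|\omega(t)\|_{L^\infty}\le C\big(\|\omega_0\|_{L^\infty}+(1+t)^{4/3}\big),
\end{equation}
where $C$ depends only on bounds for $\|u_0\|_{L^2}$ and $\|q_0\|_{L^\infty}$. The exponent $4/3$ is due to \cite{LJ,SWZ}. In particular, these solutions are global.

Let $\DD$ be the space of axisymmetric data without swirl in $X_1$ for which $e^r(|q_0|+|\nabla q_0|)$ is bounded, and let $\AAA$ be its closure in $X_1$. By \eqref{43}, the Sobolev norms of the solution on $[0,t]$ are bounded locally uniformly in $u_0\in\AAA$. By $L^2$ stability and interpolation, the solution map is continuous from $\AAA$ to $C([0,t];H^k)$ for all $k$ and $t$.

An axisymmetric Schwartz function $q$ determines a velocity $u\in H^\infty$. Reflection, Hardy's inequality, and Lemma~\ref{lem:vel} give
\begin{equation}\label{BS}
\|u\|_{L^2}\le2\|x_3\omega\|_{L^2},\qquad\sup_{|e|=1}\|\partial_e^{m+1}u\|_{L^2}\le C(m+2)^2\sup_{|e|=1}\|\partial_e^m\omega\|_{L^2}.
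\end{equation}

Let $\Phi_t$ be the flow map, $\phi(x)=(25+r^2)^{1/2}$, and
\[
\Theta(t)=\|\partial_1(\phi\circ\Phi_t^{-1})\|_{L^\infty(\Omega)}.
\]
This number depends continuously on $u_0\in\AAA$. Suppose that two particles on the same ray of the wall start in $\{r\ge1\}$ at distance $\delta$, and are at distance $\delta'$ at time $t$. By the mean value theorem,
\begin{equation}\label{theta}
\Theta(t)\ge\delta/(6\delta').
\end{equation}
The following lemma, proven in Section~\ref{sec:gen}, converts compression into loss of radius.

\begin{lemma}\label{lem:gen}
There is a constant $C_s$ such that, for each $t>0$, the inequality $\tau_\infty(t)\le C_s/\Theta(t)$ holds for a residual set of $u_0\in\AAA$.
\end{lemma}

\subsection{Planar estimates}
Let $\HH=\{y\in\RR^2:y_2>0\}$ and $\rot V=\partial_2V_1-\partial_1V_2$. In complex notation, the Biot--Savart law in $\HH$ is
\begin{equation}\label{K}
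(\KK_1-i\KK_2)[F](y)=\frac i{2\pi}\int_\HH\Big(\frac1{y-\eta}-\frac1{y-\bar\eta}\Big)F(\eta)\,d\eta .
\end{equation}
The kernel of $\KK_2$ is antisymmetric, so $\int\KK_2[F]F=0$. The full kernel has modulus $\eta_2/(\pi|y-\eta||y-\bar\eta|)$, which gives
\begin{equation}\label{Kb}
\begin{gathered}
\|\KK[F]\|_{L^\infty}\le C\|F\|_{L^1}^{1/2}\|F\|_{L^\infty}^{1/2},\\
\|\KK[F]\|_{L^1(B_\rho)}\le C\rho\|F\|_{L^1},\qquad\|\KK[F]\|_{L^1(\RR\times(0,1))}\le C\|F\|_{L^1}.
\end{gathered}
\end{equation}

We also use two standard local estimates (cf.~\cite{GT}). Let $V$ be a field, tangent to the wall, in a disk $B_\rho$ centered in $\overline\HH$, and let $d=(\dv V,\rot V)$. First,
\begin{equation}\label{loc}
\|V\|_{L^\infty(B_{\rho/2})}\le C\rho^{-2}\|V\|_{L^1(B_\rho)}+C\rho\|d\|_{L^\infty(B_\rho)}.
\end{equation}
Second, if $1/4\le\rho\le2$, then $V=V^0+V^1$ in $B_{\rho/2}$. Here $V^0$ is tangent to the wall and $\dv V^0=\rot V^0=0$. The field $V^1$ depends linearly on $d$ and has log-Lipschitz norm at most $C\|d\|_{L^\infty}$. For $0<\gamma\le1/2$,
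\begin{equation}\label{sch}
\begin{gathered}
\|V^0\|_{C^2}\le C(\|V\|_{L^1}+\|d\|_{L^\infty}),\\
\|\nabla V^1\|_{L^\infty}\le C\gamma^{-1}\|d\|_{C^\gamma},\qquad\|V^1\|_{C^{1,\gamma}}\le C_\gamma\|d\|_{C^\gamma}.
\end{gathered}
\end{equation}
One obtains $V^1$ from the Dirichlet and Neumann potentials of a cutoff of $d$, and $V^0$ extends harmonically by reflection.

The next two lemmas are proven in Section~\ref{sec:compr}.

\begin{lemma}\label{lem:compr}
There is an absolute constant $\mu\in(0,1/8]$ such that, for all $\kappa\in(0,\mu/\pi)$ and $M\ge1$, there are $\eps_0,C_2>0$ with the following property. Let
\[
U=\KK[F]-\KK[F](0)+V
\]
be continuous on $B_\rho(0)\times[0,T]$, Lipschitz in $y$, and tangent to the wall, and let $\Phi_t$ be its flow. Let $0<C_2\delta\le\alpha<\rho$ and $D_0=\{y\in\overline\HH:y_1\ge\delta,\ |y|\le\alpha\}$. Assume that
\begin{enumerate}
\item[(i)] $F$ is continuous, $0\le F\le2\mu$, and $F(t)\ge\mu$ on $\Phi_t(D_0)$;
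\item[(ii)] $\supp F(t)\subset\Phi_t(\Sigma)\subset B_\rho(0)$, for a compact $\Sigma$ with $D_0\subset\Sigma\subset\{y_1>0\}$;
\item[(iii)] $|V|\le(M+\nu(t))|y|$ and $V_1(0,y_2,t)\ge y_2/2$, where $\nu\ge0$ is continuous and $\int_0^T\nu\le\eps_0$.
\end{enumerate}
Then
\[
|\Phi_T(\delta,0)|\le\alpha\,(C_2\delta/\alpha)^{\exp(\kappa T)}.
\]
\end{lemma}

\begin{lemma}\label{lem:grad}
Let $F$ be supported in a disk of radius one, with $0\le F\le\mu_+$ and $|\nabla F|\le\mu_+/\rho$ in $\HH$, where $\rho\le1$. Then
\[
\|\nabla\KK[F]\|_{L^\infty}\le\frac{\mu_+}\pi\log\frac1\rho+C\mu_+ .
\]
\end{lemma}

\subsection{Vortex rings on the wall}
Given $R\ge4\ell\ge4$, we use the coordinates $y=(r-R,x_3)$ and put $\varrho=r/R$. The meridian velocity $U=(u^r,u_3)$ satisfies
\[
\rot U=\varrho Rq,\qquad\dv U=-U_1/r .
\]
Let $\varphi(y)$ be supported in $\{|y_1|\le2\ell,\ |y_2|\le2\}$, with $0\le\varphi\le2$. We regard it as a function on all of $\RR^3$ and take
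\begin{equation}\label{data}
q_0=R^{-1}\Gamma_h*\varphi,
\end{equation}
where $\Gamma_h$ is the Gaussian of variance $h^2\le1$ on $\RR^3$. We have $\|(1+|x|)\partial_e^m\Gamma_h\|_{L^1}\le C^{m+1}\sqrt{m!}\,h^{-m}$, so \eqref{BS} gives $\|u_0\|_{X_h}\le C(\ell R)^{1/2}$. For $\vartheta>0$, the field
\begin{equation}\label{scale}
\tilde u(x,t)=\vartheta h^{-1}u(hx,\vartheta t)
\end{equation}
solves the Euler equations, and
\begin{equation}\label{norm}
\tilde u_0\in\DD,\qquad\|\tilde u_0\|_{X_1}\le C\vartheta h^{-5/2}(\ell R)^{1/2}.
\end{equation}
This scaling preserves ratios of distances, and the time integrals of $\|\nabla u\|_{L^\infty}$ and $\|\omega\|_{L^\infty}$.

For $h\le\delta\le1$, let $\Gamma'$ be $\Gamma_h$ multiplied by a smooth radial cutoff, equal to one for $|x|\le\delta/8$ and to zero for $|x|\ge\delta/4$, and normalized to have integral one. The tail $(\Gamma_h-\Gamma')*\varphi$ and its gradient are bounded by
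\begin{equation}\label{tail}
Ch^{-1}\exp\big(-\delta^2/(Ch^2)\big)(1+r/R)^{-1}.
\end{equation}
Finally, for $\delta<\alpha\le1/4$ let
\[
Q=\{\delta/2\le y_1\le2\alpha,\ |y_2|\le2\alpha\}.
\]
The function $\Gamma'*1_Q$ equals one on $D_0$ and is supported in $\{y_1>0,\ |y|\le4\alpha\}$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $T$ large, and then $\kappa<\mu/\pi$ and $\mu_+\in(\mu,2\mu]$ close to $\mu/\pi$ and $\mu$, so that
\begin{equation}\label{choice}
(e^{\kappa T}-1)-a(e^{\mu_+T/\pi}-1)>3N .
\end{equation}
Let $\mu'=(\mu+\mu_+)/2$. For small $\delta$, put $L=\log(1/\delta)$, $\alpha=1/L$, and $h=\delta/L$. We use \eqref{data} with $\ell=1$ and $\varphi=\chi+\mu'1_Q$. Here $0\le\chi\le1$ is a fixed smooth function, equal to one for $|y|\le1$ and supported in $|y|\le2$. Write $Rq=g+f+\tilde q$, where the three terms are transported from $\Gamma'*\chi$, $\mu'\Gamma'*1_Q$, and the tail. Let $b(t)$ be the wall particle starting at $y=0$, and let $F=\varrho f$.

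By \eqref{sup}, $|u|$ is bounded by an absolute constant for $|y_1|\le R/4$. We may therefore fix $R$, independently of $\delta$, so that $\varrho\ge0.9$ and $\mu\le\mu'\varrho\le\mu_+$ up to time $T$ along all trajectories starting in $|y|\le3$. From now on constants are independent of $\delta$, but may depend on the parameters already fixed.

By \eqref{43}, $\omega$ is uniformly bounded on $[0,T]$. Hence $u$ is uniformly bounded and log-Lipschitz, and the maps $\Phi_t^{\pm1}$ are uniformly H\"older continuous on unit balls, with some exponent $\gamma\in(0,1/2]$. It follows that $\supp F$ lies within $C\alpha^\gamma$ of $b(t)$. By \eqref{tail}, the part of $\omega$ corresponding to $g+\tilde q$ is bounded in $C^\gamma(\Omega)$. So by \eqref{sch} the field $Z=U-\KK[F]$ is bounded in $C^{1,\gamma}(B_1(b(t)))$. Since $Z_2$ vanishes on the wall,
\[
\partial_2Z_1(b(t))=\rot Z(b(t))=\varrho(b(t))(1+o(1))\ge0.8 .
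\]
In the frame moving with $b(t)$, Lemma~\ref{lem:compr} therefore applies with $V(y)=Z(b+y)-Z(b)$, $\nu=0$, and fixed $\rho$ and $M$. The distance $\delta'$ at time $T$ between the particles starting at $0$ and at $(\delta,0)$ satisfies
\begin{equation}\label{low}
\log(\delta/\delta')\ge(e^{\kappa T}-1-o(1))L\qquad(\delta\to0).
\end{equation}

Let $K(t)=\int_0^t\|\nabla u\|_{L^\infty}$, so that $|\nabla F|\le Ch^{-1}e^{K}$. Outside the solid torus generated by $B_1(b(t))$, Schauder estimates give $|\nabla u|\le C$. Inside it, $|\nabla u|=\max\{|\nabla U|,|U_1|/r\}$, and Lemma~\ref{lem:grad} applies. Thus $\dot K\le(\mu_+/\pi)(K+\log(1/h))+C$, which gives
\begin{equation}\label{up}
K(T)\le(e^{\mu_+T/\pi}-1+o(1))L .
\end{equation}

Now use \eqref{scale} with $\vartheta=h^3$, and let $t=Th^{-3}$. Then $\|\tilde u_0\|_{X_1}\to0$ by \eqref{norm}, the integral $\int_0^t\|\tilde\omega\|_{L^\infty}$ stays bounded, and $\log(1+t)=(3+o(1))L$. By \eqref{theta} and \eqref{choice}--\eqref{up}, the solution $\tilde u$ satisfies
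\[
\Theta(t)^{-1}(1+t)^N\exp\Big(a\int_0^t\|\nabla\tilde u\|_{L^\infty}\Big)\longrightarrow0\qquad(\delta\to0).
\]
For fixed $t$, all these quantities are continuous on $\AAA$. We conclude by replacing each $\tilde u_0$ with a sufficiently close datum from the residual set of Lemma~\ref{lem:gen}.
\end{proof}

For Theorem~\ref{thm:single} we add a weak and remote ring to a given datum. Remote placement is used in a similar spirit in \cite{BL,CZ}. Here the compression must last long enough to outweigh the vorticity of the given solution, so we need a stable shear. We obtain it from the impulse, as was done for layers in a half cylinder in \cite{CJL}.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $\mathcal O_n$ be the set of $u_0\in\AAA$ for which $\log\Theta(t)>2\exp(t^c)$ for some integer $t\ge n$. This set is open, and we show that it is dense. The theorem then follows from Baire's theorem, \eqref{43}, and Lemma~\ref{lem:gen} applied at all integer times.

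Fix $u_*\in\DD$. Constants may depend on $u_*$. For a large integer $T$, set
\[
\ell=T^{60},\quad\alpha=\ell^{-3},\quad\delta=\alpha/T,\quad h=\delta/T,\quad R=T^{10000},\quad\vartheta=R^{-3/5}.
\]
Let $b_j=10Tj$ for integers $|j|\le\ell/(40T)$, and take
\[
\varphi=1_{[-\ell,\ell]\times[-1,1]}+\tfrac32\mu\sum\nolimits_j1_{Q+(b_j,0)} .
\]
Add to $u_*$ the datum given by \eqref{data} and \eqref{scale}. By \eqref{norm}, the added datum tends to zero in $X_1$ as $T\to\infty$. We study the resulting solution up to time $T/\vartheta=T^{6001}$, and we do so after undoing the scaling \eqref{scale}. In these variables the time interval is $[0,T]$, and $\|u\|_{L^2}\le CR^{3/5}$.

Write $Rq=g+f+\tilde q$ with $f=\sum f_j$. Here $g$ and $f_j$ are transported from the convolutions of $\Gamma'$ with the terms of $\varphi$, while $\tilde q$ is transported from the tail and from $u_*$. By \eqref{tail} and the definition of $\DD$,
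\begin{equation}\label{small}
|\tilde q(0)|+|\nabla\tilde q(0)|\le\exp(-T^{3/2})\qquad\text{for }r\ge R/4 .
\end{equation}

\emph{Step 1: The flow is nearly planar.} We apply \eqref{43} in the original variables. Since $T/\vartheta=o(R^{3/4})$, a particle which meets $\{|y_1|\le R/2\}$ during $[0,T]$ changes its radius by $o(R)$. Hence $g$ and $f$ are supported in this region, and $|\tilde q|\le\exp(-T^{3/2})$ there. The planar $L^2$ norm of $U$ in this region is at most $CR^{1/10}$. By \eqref{sup} with $\rho=1$, we also have $|U|\le CR^{1/10}$ for $|y_1|\le R/4$.

The integrals $\int\varrho g\le C\ell$ and $\int\varrho f_j\le C\alpha^2$ are conserved. We use \eqref{Kb}, and \eqref{loc} with $\rho=R^{1/2}$, to obtain
\[
|U-\KK[\varrho(g+f)]|\le CR^{-2/5}\qquad\text{in }B_{\sqrt R/2}(0).
\]
By \eqref{Kb} again, in this disk
\begin{equation}\label{planar}
|U-\KK[\varrho g]|\le\ell^{-2},\qquad|U|\le C\ell^{1/2}.
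\end{equation}
Thus $g$ remains supported in $\{|y_1|\le\ell',\ y_2\le\ell\}$, where $\ell'=\ell+CT\ell^{1/2}$.

\emph{Step 2: The layer is stable.} Let $\Pi=[-\ell',\ell']\times[0,1]$. Since $0\le g\le1$,
\[
I(t):=\int_\HH(y_2-1)(g-1_\Pi)=\int_\HH|y_2-1|\,|g-1_\Pi| .
\]
Initially $I\le CT\ell^{1/2}$. Replacing $g$ by $\varrho g$ in the first integral changes it by at most $C\ell^3/R$. Moreover, $\partial_t(\varrho g)+\dv(\varrho gU)=0$, so that
\[
\frac d{dt}\int(y_2-1)\varrho g=\int\big(U_2-\KK_2[\varrho g]\big)\varrho g=O(\ell^{-1}).
\]
Therefore $I(t)\le CT\ell^{1/2}$ on $[0,T]$. Treating separately the strip $|y_2-1|\le\ell^{-1/4}$, we deduce $\|\varrho g-1_\Pi\|_{L^1}\le CT\ell^{3/4}$.

For $0<y_2<1$, the infinite layer $\RR\times[0,1]$ induces the shear $\bar U=(y_2-1,0)$. By the kernel bound, $\KK[1_\Pi]=\bar U+O(1/\ell)$ in $(-\ell/2,\ell/2)\times(0,1)$. By \eqref{Kb} and \eqref{planar}, the $L^1$ norm of $U-\bar U$ on this rectangle is at most $CT\ell^{3/4}$. The rectangle contains the disjoint windows $W_j=(b_j-5T,b_j+5T)\times(0,1)$. Hence there is an index $j$ for which $\nu_0(t)=\|U-\bar U\|_{L^1(W_j)}$ satisfies
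\begin{equation}\label{window}
\nu_0\le\ell,\qquad\int_0^T\nu_0\le CT^3\ell^{-1/4}=CT^{-12}.
\end{equation}

\emph{Step 3: Trajectories in the window.} Let $W'=(b_j-4T,b_j+4T)\times[0,3/4)$. By \eqref{loc} with $\rho=T^{-4}$,
\[
\int_0^T\|U-\bar U\|_{L^\infty(W')}\le CT^{-3}.
\]
Thus trajectories in $W'$ differ from those of $\bar U$ by $O(T^{-2})$. Let $b(t)$ be the wall particle starting at $(b_j,0)$. It follows that backward trajectories from $B_{1/2}(b(t))$ stay in $W'$. In this disk we therefore have $g=1$ and $f=f_j$.

The log-Lipschitz norm of $U$ in $W'$ is at most $C(1+\nu_0)$. By Osgood's lemma, in $B_{1/2}(b(t))$ we have
\[
\min\{1,|\Phi_t^{-1}(y)-\Phi_t^{-1}(y')|\}\le C|y-y'|^\gamma,\qquad\gamma=e^{-CT}.
\]
By \eqref{small}, $\|\varrho\tilde q\|_{C^\gamma}\le C\exp(-T^{3/2})$ there.

Put $F=\varrho f_j$, so that $|\KK[F]|\le C\alpha$, and let $Z=U-\bar U-\KK[F]$. In the same disk,
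\[
\rot Z=(\varrho-1)+\varrho\tilde q,\qquad\dv Z=-U_1/r,
\]
and both $\varrho-1$ and $U_1/r$ have $C^{1/2}$ norm at most $C\ell/R$. We apply \eqref{sch}, treating $\varrho\tilde q$ separately by linearity. In $B_{1/4}(b(t))$ this gives $Z=Z^0+Z^1$, with $|\nabla Z^1|\le T^{-3}$ and $\|Z^0\|_{C^2}\le C(\nu_0+T^{-3})$. Also $\partial_2Z^0_1=\partial_1Z_2^0=0$ on the wall.

Let $V(y)=(y_2,0)+Z(b+y)-Z(b)$. With $\nu=C(\nu_0+T^{-3})$, we conclude that for $|y|<1/4$
\begin{equation}\label{V}
|V(y)-(y_2,0)|\le\nu|y|,\qquad V_1(0,y_2)\ge(1-T^{-3}-\nu y_2)y_2 .
\end{equation}
By \eqref{window}, $\nu\le C\ell$ and $\int_0^T\nu\le CT^{-2}$.

\emph{Step 4: Compression.} In the frame moving with $b(t)$, a particle of $\supp f_j$ obeys $\dot y=(y_2,0)+O(\nu|y|+\alpha)$ while $|y|<1/4$. Integrating first the second component and then the first, we see that $Y=\sup|y|$ satisfies $Y\le C\alpha T^2+CY/T$. Hence $\supp F$ stays within $C\alpha T^2<\ell^{-2}$ of $b(t)$.

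By \eqref{V}, Lemma~\ref{lem:compr} applies with $\rho=\ell^{-2}$, $M=1$, and $\kappa=\mu/(2\pi)$. Recall that $\alpha/\delta=T$. Returning to the original variables and using \eqref{theta}, we get at time $t=T^{6001}$
\[
\log\Theta(t)\ge e^{\kappa T}\log(T/C_2)-\log(6T)>2\exp(t^c)
\]
for large $T$. Thus $u_*$ lies in the closure of $\mathcal O_n$, and $\mathcal O_n$ is dense.
\end{proof}

\section{The radius estimate for generic data}\label{sec:gen}

Using a rapidly oscillating perturbation to detect the deformation of the flow is an idea of Koch \cite{Ko}; see also \cite{BL}. Alazard and Said \cite{AS} combine it with Baire's theorem in Sobolev spaces. In our setting the perturbation has to be exponentially small.

\begin{proof}[Proof of Lemma~\ref{lem:gen}]
Let $v_k$ be the velocity associated with $q_k=e^{-|x|^2}\cos(k\phi)$. For real $x$ and a unit vector $e$, the function $z\mapsto\phi(x+ze)$ is holomorphic for $|z|\le2$, and its derivative is bounded by one. Cauchy's estimate gives
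\[
\|\partial_e^m\curl v_k\|_{L^2}\le Ce^{k\rho}m!\,\rho^{-m}\qquad(0<\rho\le2).
\]
For $m\ge1$ we choose $\rho=\min\{2,m/k\}$. The bound becomes $C(ek)^m$ for $m\le2k$, and $Ce^{2k}m!\,2^{-m}$ for $m>2k$. By \eqref{BS}, we have $v_k\in\DD$ and $\|v_k\|_{X_1}\le C\exp(c_sk^{1/s})$ for some $c_s>0$. Set $\eps_k=\exp(-2c_sk^{1/s})$ and $C_s=8e(2c_s)^s$.

We also have $\|v_k\|_{L^2}\to0$. Indeed, the odd extensions of $\curl v_k$ are bounded in $L^1\cap L^2$, and their Fourier transforms tend to zero pointwise. They therefore tend to zero in $\dot H^{-1}(\RR^3)$.

For rational $\rho>0$ and integer $M$, consider the closed set
\[
\mathcal Z=\{u_0\in\AAA:\ \|\partial_1^m\omega(t)\|_{L^\infty}\le Mm!^s\rho^{-m}\text{ for all }m\}.
\]
A datum violating the conclusion lies in one of these sets with $\Theta(t)>C_s/\rho$. We show that such a datum $u_0$ is a boundary point of $\mathcal Z$. This suffices, since the boundary of a closed set is nowhere dense.

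Suppose instead that $u_0^k=u_0+\eps_kv_k\in\mathcal Z$ for all large $k$. The energy estimate gives $\|u^k-u\|_{L^2}=o(\eps_k)$ on $[0,t]$. Let $\bar q^k$ be $q_0^k$ transported by $u$. Its gradient is bounded uniformly in $k$, and
\[
(\partial_t+u^k\cdot\nabla)(q^k-\bar q^k)=-(u^k-u)\cdot\nabla\bar q^k .
\]
Hence
\begin{equation}\label{lin}
q^k(t)-q(t)=\eps_k\,q_k\circ\Phi_t^{-1}+o(\eps_k)\qquad\text{in }L^2 .
\end{equation}

Let $\psi=\phi\circ\Phi_t^{-1}$, which is even in $x_1$, and fix $C_s/\rho<\Theta'<\Theta(t)$. Choose a nonzero $\chi\in C_c^\infty(\Omega\cap\{x_1>0\})$ with $\chi\ge0$ and $|\partial_1\psi|\ge\Theta'$ on its support. Put $\Psi_k=\chi e^{ik\psi}$. Since $\omega_2=x_1q$, it follows from \eqref{lin} that
\begin{equation}\label{pair}
\frac1{\eps_k}\int(\omega^k_2-\omega_2)(t)\,\Psi_k\longrightarrow\frac12\int x_1\chi\exp(-|\Phi_t^{-1}|^2)>0 .
\end{equation}

Let $\eta$ be smooth, equal to one on $[-1/4,1/4]$, and supported in $[-1/2,1/2]$. Split $\Psi_k=\Psi_k'+\Psi_k''$, where $\Psi_k'$ is obtained by applying the Fourier multiplier $\eta(\xi_1/(k\Theta'))$. Both parts vanish near the wall. Repeated integration by parts in $x_1$ shows that $\|\Psi_k'\|_{H^1}\to0$. Moving the curl onto $\Psi_k'$, we see that this part contributes $o(\eps_k)$ to the integral on the left of \eqref{pair}.

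For $m\ge1$, the function $(1-\eta(\xi))\xi^{-m}$ has $H^1(\RR)$ norm at most $Cm4^m$, and the same bound holds for the $L^1$ norm of its inverse Fourier transform. So $\Psi_k''$ is the $m$th derivative in $x_1$ of a function with $L^1$ norm at most $Cm(4/(k\Theta'))^m$. Since both data lie in $\mathcal Z$, this part contributes at most
\[
CMm\,m!^s\Big(\frac4{\rho k\Theta'}\Big)^m .
\]
For $m=\lfloor(\rho k\Theta'/(8e))^{1/s}\rfloor$ this is at most $CMe^{-m}$, which is $o(\eps_k)$ because $\rho\Theta'>C_s$. This contradicts \eqref{pair}.
\end{proof}

\section{The compression estimate}\label{sec:compr}

We start with a version of the expansion in \cite{KS,Z} that requires no symmetry. For bounded $F$ with compact support, let
\[
\sigma(n)=\frac2\pi\int_{\HH\cap\{|\eta|>e^{-n}\}}\frac{\eta_1\eta_2}{|\eta|^4}F(\eta)\,d\eta .
\]
There is an absolute constant $C_1\ge1$ such that
\begin{equation}\label{exp}
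\big|\KK[F](y)-\KK[F](0)-\sigma(n)(-y_1,y_2)\big|\le C_1\|F\|_{L^\infty}|y|,\qquad|y|=e^{-n}.
\end{equation}
Indeed, the region $|\eta|<2|y|$ contributes $O(\|F\|_{L^\infty}|y|)$ to each term. In its complement we insert $(y-\eta)^{-1}=-\eta^{-1}-y\eta^{-2}+O(|y|^2|\eta|^{-3})$, and the same expansion with $\bar\eta$, into \eqref{K}. We fix $\mu=1/(8C_1)$.

The proof below follows the idea of Zlato\v s \cite{Z} of tracking a shrinking region whose inner edge contracts faster than its outer edge. The sign of $\sigma$ comes from the shear in (iii).

\begin{proof}[Proof of Lemma~\ref{lem:compr}]
The origin is a fixed point of the flow. By \eqref{exp} and (iii), we have $U_1(0,y_2)\ge y_2/4$. Hence $\Phi_t(\Sigma)$ stays in $\{y_1>0\}$, and so
\[
\sigma\ge0,\qquad0\le\partial_n\sigma\le1 .
\]
Write $y=e^{-n}(\cos\theta,\sin\theta)$ and $M_1(t)=M+1+\nu(t)$. Along trajectories with $\theta<\pi/2$, \eqref{exp} gives
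\begin{equation}\label{polar}
\dot n\le\sigma(n)+M_1,\qquad\dot\theta\ge\sigma(n)\sin2\theta-M_1,\qquad-\frac{\dot y_1}{y_1}\ge\sigma(n)-\frac{M_1}{\cos\theta}.
\end{equation}

Choose $\theta_1\in(\pi/4,\pi/2)$ with $(\mu/\pi)\sin^2\theta_1\ge\kappa$. Put $\eps_0=(\pi/2-\theta_1)/2$, $c_0=\sin\eps_0$, and
\[
\theta_0(t)=\theta_1+\eps_0-\int_0^t\nu\ \in[\theta_1,\pi/2-\eps_0].
\]
Two large constants $S$ and $C_3$, depending only on $\kappa$ and $M$, are chosen below in this order. Define $A$, $G$, and $B=A+G$ by
\begin{gather*}
\dot A=\sigma(A,t)+C_3(1+\nu),\qquad\dot G=\kappa G-3C_3(1+\nu),\\
e^{-A(0)}=\alpha,\qquad c_0e^{-B(0)}=\delta .
\end{gather*}
Then $G(t)\ge e^{\kappa t}\big(G(0)-3C_3(1+1/\kappa)\big)$, where $G(0)=\log(c_0\alpha/\delta)$. For a suitable $C_2$ it follows that
\begin{equation}\label{G}
G(t)\ge e^{\kappa t}\Big(\log\frac\alpha{C_2\delta}+2S\Big)\ge2S .
\end{equation}
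We claim that $\Phi_t(D_0)$ contains
\[
D(t)=\{0\le\theta\le\theta_0(t),\ \ n\ge A(t)+S\theta,\ \ y_1\ge c_0e^{-B(t)}\}.
\]
This is true at $t=0$, and it is a closed condition in $t$. Suppose that it holds at some time. Then $F\ge\mu$ in the set where $\theta\le\theta_1$ and $A+S\theta\le n\le B$. Therefore
\[
\sigma(n)-\sigma(A)\ge\frac{2\mu}\pi\int_0^{\theta_1}(n-A-S\theta)\sin\theta\cos\theta\,d\theta\qquad(A+S\theta_1\le n\le B).
\]
In particular, with an absolute constant $c_1>0$,
\begin{equation}\label{gain}
\sigma(A+S\theta_1)\ge c_1S,\qquad\sigma(B)\ge\sigma(A)+\kappa G-2S .
\end{equation}
Using \eqref{polar} and \eqref{gain}, we check that at this time trajectories strictly leave $D(t)$ through each of the three sides not on the wall.

On the side $\theta=\theta_0$ we have $n\ge A+S\theta_1$. Thus, if $S$ is large,
\[
\dot\theta\ge c_1S\sin2\eps_0-M-1-\nu>-\nu=\dot\theta_0 .
\]
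On the side $n=A+S\theta$ we have $\sigma(n)\le\sigma(A)+2S$. Thus, if $C_3$ is large,
\[
\dot n-S\dot\theta\le\sigma(A)+2S+(1+S)M_1<\dot A .
\]
On the side $y_1=c_0e^{-B}$ we have $\cos\theta\ge c_0$, and so $n\ge B$. Thus, if $C_3$ is large,
\[
-\dot y_1/y_1\ge\sigma(A)+\kappa G-2S-M_1/c_0>\sigma(A)+\kappa G-2C_3(1+\nu)=\dot B .
\]
By continuity these strict inequalities persist for a short time, during which no trajectory can enter $D(t)$. The inclusion therefore persists as well, and the claim holds on $[0,T]$.

The inequality on the third side, taken at $\theta=0$, shows that the particle starting at $(\delta,0)$ satisfies $y_1(t)\le c_0e^{-B(t)}$. Since $A$ increases, $y_1(T)\le\alpha e^{-G(T)}$. The lemma follows from \eqref{G}.
\end{proof}

The last lemma is the analogue, for vorticity of one sign, of the upper bound in \cite{Z}.

\begin{proof}[Proof of Lemma~\ref{lem:grad}]
We may assume $\mu_+=1$. Fix $y\in\HH$ and put $d=\max\{\rho,y_2\}$. A smooth cutoff of $F$ at distance $\rho$ from $y$ contributes $O(1)$, by the Schauder estimate and scaling. For the remaining part, $\KK_1-i\KK_2$ is holomorphic near $y$, and the operator norm of the gradient is the modulus of the complex derivative. By \eqref{K}, up to $O(1)$ this modulus is at most
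\[
\frac1{2\pi}\Big|\int_{\rho<|\eta-y|<d}\frac{F(\eta)}{(\eta-y)^2}\,d\eta\Big|+\frac1{2\pi}\Big|\int_{\HH\cap\{|\eta-y_1|>2d\}}2F(\eta)\operatorname{Im}\frac1{(\eta-y_1)^2}\,d\eta\Big| .
\]
Here the omitted terms in $|\eta-y_1|\le2d$ have kernel $O(d^{-2})$, and replacing $y$ by $y_1$ outside this disk changes the kernel by $O(d|\eta-y_1|^{-3})$. We write both integrals in polar coordinates. For $0\le F\le1$,
\[
\Big|\int_0^{2\pi}Fe^{-2i\theta}\,d\theta\Big|\le2,\qquad\Big|\int_0^\pi2F\sin2\theta\,d\theta\Big|\le2 .
\]
The two ranges of radii are disjoint subsets of $(\rho,\infty)$. Radii larger than one contribute $O(1)$, since $\supp F$ has area at most $\pi$. The total is at most $\pi^{-1}\log(1/\rho)+C$.
\end{proof}

\end{document}
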